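# From the noncommutative membrane to an ordinary one at finite tension.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the bosonic open membrane ending on M5-branes without taking a decoupling limit and without expanding in the C-field. For a membrane stretched between two five-branes in a constant C-field we find a change of variables to commuting coordinates. It maps the linearized theory to the massive modes of an ordinary membrane plus an ordinary Nambu–Goto string in the open membrane metric. As a canonical transformation it extends to all orders in the fluctuations, and it is exact on a family of waves of arbitrary profile and amplitude. The same waves show that no change of variables commuting with translations can turn the system into the ordinary membrane itself. Finally, we obtain the equal-time bracket of the boundary loop in closed form, for non-constant fields and curved backgrounds.

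## 1 Introduction.

The end points of an open string in a constant B-field do not commute [1,2]. The string can nevertheless be described by ordinary variables: its oscillators are those of $B=0$, and its centre moves freely in the open string metric [3]. For a membrane ending on an M5-brane the boundary is a loop and the boundary condition is nonlinear. In a decoupling limit only the Wess–Zumino term survives, and its Dirac brackets define a noncommutative loop space [4]. Rudychev [5] converted the second class constraints of this model into first class ones and argued that the noncommutative membrane is equivalent to an ordinary one. His treatment of the membrane is confined to the decoupling limit and to constant $C$.

Less is known at finite tension. Kawamoto and Sasakura [6] computed the brackets to order $C^2$ for a thin membrane with a truncated action. Other treatments use a special gauge [7], a canonical transformation of the $C=0$ boundary conditions [8], or a low-energy limit [9]. Closest to our work, Berman and Pioline [10] studied thin ribbons in a purely magnetic field. They found the parameter $C/(1+C^2)$ in the zero-mode sector and proposed a loop bracket with this coefficient. The recent covariant phase space analysis [11] concerns strings.

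The open membrane metric and theta parameter were obtained indirectly, from the five-brane equations, dimensional reduction and supergravity duals [4,12–15]. Kaya [16] assumed that the boundary string couples to this metric.

Here we work with the full Nambu–Goto membrane and keep the C-field exactly, including its electric part. We obtain four results which, to our knowledge, are new.

1. There are commuting coordinates at finite tension. They are explicit for linear fluctuations and exist to all orders in the amplitude.
2. In these variables the linearized membrane becomes the ordinary one, except that four massless fields form an ordinary string in the open membrane metric. For waves moving in one direction, the equivalence with the string holds in the full nonlinear theory.
3. This exception cannot be removed by any change of variables that commutes with translations.
4. The original boundary coordinates obey the bracket (6.7), in curved backgrounds and for non-constant $C$.

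Section 2 recalls the string. In section 3 we use the nonlinear self-duality of $C$ to factorize the membrane wave operator. Section 4 constructs the commuting coordinates, section 5 treats the exact waves, and section 6 treats general backgrounds. We conclude in section 7.

## 2 String in constant B-field, the pattern to be generalized.

For a string of tension $T$ with coordinate $0\le y\le L$ in a magnetic field, the boundary condition is $\partial_yX=DX$ with $D=-B\partial_t$. The known solution [2,3] can be written as

$$X=\big(1+(y-\tfrac L2)D\big)x(t)+\sum_{m\ge1}\frac{q_m\cos q_my+D\sin q_my}{(q_m^2+D^2)^{1/2}}\,\phi_m(t),\qquad q_m=\frac{\pi m}{L}.\tag{2.1}$$

The $\phi_m$ are ordinary oscillators and $x$ is an ordinary free particle. The open string metric $1-B^2$ enters through

$$\partial_t^2-D^2=(1-B^2)\,\partial_t^2 .\tag{2.2}$$

For the membrane, $D$ also contains a derivative along the boundary, with a different matrix coefficient. A scalar operator then has no evident reason to factor out as in (2.2). We now show that it does.

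## 3 Membrane in constant C-field, boundary conditions and factorization.

Take two five-branes along $V=\mathbb R^{1,5}$, located at $X^6=0$ and $X^6=L_0$, with $X^7=\dots=X^{10}=0$. The action of a cylindrical probe membrane between them is

$$S=T\int dt\,d\sigma\,dy\,\Big(-\sqrt{-\det\partial_\alpha X\!\cdot\!\partial_\beta X}+C(\dot X,X',\partial_yX)\Big).\tag{3.1}$$

A dot between vectors denotes the flat metric $g$, and a prime denotes $\partial_\sigma$. The generic solution of the nonlinear self-duality condition is [1,4]

$$C_{012}=-hc,\qquad C_{345}=h,\qquad c=(1+h^2)^{-1/2}.\tag{3.2}$$

Let $E_+$ and $E_-$ be the $012$ and $345$ subspaces. Define

$$G=c\,g|_{E_+}+c^{-1}g|_{E_-},\qquad \Theta(\lambda_1,\lambda_2,\lambda_3)=C(g^{-1}\lambda_1,G^{-1}\lambda_2,G^{-1}\lambda_3).\tag{3.3}$$

Covariantly, $G_{ab}=(1+C^2/24)^{-1/2}(g_{ab}+\frac14C_{acd}C_b{}^{cd})$. This is the five-brane metric of [12], and it is conformal to the open membrane metric of [13,14]. The trivector $\Theta$ has $\Theta^{012}=h/c$ and $\Theta^{345}=hc^2$. Up to a constant factor it is the theta parameter of [14].

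Define a cross product on $V$ by $(a\times b)\cdot w=C(a,b,w)$, and write $C(a\wedge b)=a\times b$. For bivectors $\beta,\beta'$,

$$\langle\beta,\beta'\rangle_g+C(\beta)\cdot C(\beta')=\langle\beta,\beta'\rangle_G ,\tag{3.4}$$

where $\langle a\wedge b,a\wedge b\rangle_g=a^2b^2-(a\cdot b)^2$. Indeed, on $\Lambda^2E_+$, $E_+\otimes E_-$ and $\Lambda^2E_-$ the left side equals $\langle\,,\rangle_g$ times $1-h^2c^2=c^2$, $1$ and $1+h^2=c^{-2}$ respectively. This is a rewriting of the known quadratic identity for $C$, see [12].

Let $e_t,e_\sigma$ be an oriented orthonormal frame of the boundary, spanning a plane $\Pi$. Let $n$ be the unit tangent to the membrane that is orthogonal to $\Pi$ and points towards increasing $y$. The boundary condition following from (3.1) says that the component of $n$ along $V$ is

$$n_V=f\equiv e_t\times e_\sigma .\tag{3.5}$$

The membrane is therefore tilted, as in [17]. Taking $\beta=\beta'=e_t\wedge e_\sigma$ in (3.4) gives

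$$s^2\equiv1-f^2=-\det G|_\Pi .\tag{3.6}$$

So the membrane leaves the five-brane at a nonzero angle exactly when $\Pi$ is timelike for $G$. We assume this throughout.

Any such constant plane gives a flat solution with $n=f+se_6$ and width $L=L_0/s$. We compactify along $e_\sigma$, so that $\sigma\sim\sigma+2\pi R$. Configurations near the flat one are written uniquely as

$$X=te_t+\sigma e_\sigma+yn+Y+Z,\qquad 0\le y\le L .\tag{3.7}$$

Here $Y$ lies in the four-dimensional $g$-orthogonal complement $N$ of $\Pi$ in $V$. The field $Z$ lies along $X^7,\dots,X^{10}$ and obeys Dirichlet conditions.

For $a,b\in N$ and $v\in\Pi$ define

$$\gamma(a,b)=a\cdot b-(f\cdot a)(f\cdot b),\qquad \gamma(F(v)a,b)=C(v,a,b),\qquad D=F(e_t)\partial_\sigma-F(e_\sigma)\partial_t .\tag{3.8}$$

The metric $\gamma$ is positive and measures the part of $Y$ normal to the membrane. The matrices $F(v)$ are antisymmetric with respect to it. We write $|a|^2=\gamma(a,a)$ and $B=F(e_\sigma)$.

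In the expansion of (3.1), the terms $\mp f\cdot\partial_yY$ from the two parts of the action cancel. The other linear terms and $C(\dot Y,Y',f)$ are total derivatives in $t,\sigma$. The quadratic Lagrangian is the free one for $Z$ plus

$$\mathcal L_2=\tfrac T2\big(|\dot Y|^2-|Y'|^2-|\partial_yY|^2\big)+T\gamma(DY,\partial_yY).\tag{3.9}$$

With $\Box=-\partial_t^2+\partial_\sigma^2+\partial_y^2$, it gives

$$\Box Y=0,\qquad (\partial_y-D)Y=0\quad\text{at }y=0,L.\tag{3.10}$$

For $a\in N$, let $a^\perp\in a+\Pi$ be $G$-orthogonal to $\Pi$. Set $\Gamma(a,a)=G(a^\perp,a^\perp)$, which is positive, and $K=\gamma^{-1}\Gamma$. We claim that for every $v\in\Pi$

$$F(v)a=v\times a^\perp \ \ \mathrm{mod}\ \Pi,\qquad\quad g(v,v)-F(v)^2=G(v,v)\,K .\tag{3.11}$$

To prove this, write $v\wedge a^\perp=v\wedge a+\mu\,e_t\wedge e_\sigma$. Then $v\times a^\perp=v\times a+\mu f$. Call its $N$-component $z$.

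First use (3.4) with $\beta=e_t\wedge e_\sigma$ and $\beta'=v\wedge a^\perp$. The right side vanishes, so $f\cdot z=\mu$. Hence $\gamma(z,b)=(z-\mu f)\cdot b=C(v,a,b)$ for all $b\in N$, which means $z=F(v)a$.

Next, the $\Pi$-component of $v\times a$ has square $-g(v,v)(f\cdot a)^2$, because $(v\times a)\cdot e=-(v\times e)\cdot a$ for $e\in\Pi$. Using (3.4) with $\beta=\beta'=v\wedge a^\perp$, we find

$$G(v,v)\Gamma(a,a)=g(v,v)a^2-\mu^2+z^2-g(v,v)(f\cdot a)^2=g(v,v)|a|^2+|z|^2 .$$

This proves (3.11).

When $G(v,v)\ne0$, (3.11) expresses $K$ as a polynomial in $F(v)$. By continuity, $K$ commutes with every $F(v)$. Taking $v=e_\sigma$ gives $G_{\sigma\sigma}K=1-B^2$, so $G_{\sigma\sigma}>0$.

The second identity in (3.11) is polynomial in $v$, so we may substitute $v=e_t\partial_\sigma-e_\sigma\partial_t$. The result is $\partial_t^2-\partial_\sigma^2-D^2=KQ$, or

$$\Box=(\partial_y+D)(\partial_y-D)-KQ,\qquad Q=G_{\sigma\sigma}\partial_t^2-2G_{t\sigma}\partial_t\partial_\sigma+G_{tt}\partial_\sigma^2 .\tag{3.12}$$

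Up to a factor, $Q$ is the wave operator of $G|_\Pi$. Equation (3.12) is the membrane version of (2.2).

Self-duality is essential here. Take $\Pi$ along the $03$ directions and let $C_{012},C_{345}$ be unrelated. Then $\partial_t^2-\partial_\sigma^2-D^2$ equals $\partial_t^2-(1-C_{012}^2)\partial_\sigma^2$ on the $12$ plane and $(1+C_{345}^2)\partial_t^2-\partial_\sigma^2$ on the $45$ plane. These are proportional only when (3.2) holds, up to signs.

## 4 Membrane in constant C-field, commuting coordinates.

We first solve (3.10). On a mode $e^{-i\omega t+ik\sigma}$, the operator $D$ becomes the Hermitian matrix $d=iF(v)$ with $v=ke_t+\omega e_\sigma$. By (3.11),

$$d^2=k^2-\omega^2+\Delta K,\qquad \Delta=G(v,v).\tag{4.1}$$

Functions of $D$ are defined mode by mode through $d$.

If $Y$ is a smooth solution, then $W=(\partial_y-D)Y$ solves the wave equation with Dirichlet conditions. It is therefore a series in $\sin q_my$ with rapidly decreasing coefficients. We have

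$$(\partial_y-D)(q\cos qy+D\sin qy)=-(q^2+D^2)\sin qy ,$$

and $q^2+d^2\ge q^2$ is invertible. So each term of $W$ comes from exactly one mode of $Y$ of this form.

After these modes are subtracted, $W=0$. Then (3.12) gives $QY=0$, and the dependence on $y$ is fixed by $\partial_yY=DY$. The general solution is thus

$$Y=e^{(y-L/2)D}\Big(\frac{LD}{\sinh LD}\Big)^{1/2}x+\sum_{m\ge1}\frac{q_m\cos q_my+D\sin q_my}{(q_m^2+D^2)^{1/2}}\,\phi_m ,\tag{4.2}$$

$$Qx=0,\qquad(\partial_t^2-\partial_\sigma^2+q_m^2)\,\phi_m=0 .\tag{4.3}$$

For $x$, (4.1) gives $d^2=\kappa^2\equiv k^2-\omega^2\ge0$. When $\kappa>0$, two polarizations are localized at each edge, with decay rate $\kappa$. At $k=0$ we have $D^2x=0$, and the operator acting on $x$ reduces to that of (2.1). The exponential growth of $e^{(y-L/2)d}$ is cancelled by the square root, up to a power of $\kappa$. Hence smooth $Y$ correspond exactly to smooth $x$ and rapidly decreasing $\phi_m$.

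We now compute the symplectic form. The momentum is $\pi=T(\dot Y+B\partial_yY)$, so

$$\Omega(Y_1,Y_2)=T\!\int\! d\sigma dy\,\big[\gamma(Y_1,\dot Y_2)-\gamma(\dot Y_1,Y_2)\big]+T\!\oint\! d\sigma\,\big[\gamma(Y_1,BY_2)\big]_{y=0}^{y=L}.\tag{4.4}$$

This form is conserved and invariant under shifts of $\sigma$, so modes with different $(\omega,k)$ are orthogonal. The modes of $x$ have $|\omega|\le|k|$ and those of $\phi_m$ have $|\omega|>|k|$, so the two families do not mix.

For $Y=u(y)e^{-i\omega t+ik\sigma}$, (4.4) gives

$$\frac{i\,\Omega(\bar Y,Y)}{2\pi RT}=2\omega\int_0^L|u|^2dy+\big[u^\dagger\,iB\,u\big]_0^L .\tag{4.5}$$

For a massive mode, $u(L)=\pm u(0)$ and the boundary term cancels. The integral gives $\omega L|\phi_m|^2$, which is the value for the ordinary mode $\phi_m\cos q_my$.

For a massless mode write $u=e^{(y-L/2)d}w$, and use $e^{\pm Ld/2}=\cosh\frac{\kappa L}2\pm\frac d\kappa\sinh\frac{\kappa L}2$. The right side of (4.5) becomes

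$$\frac{\sinh\kappa L}{\kappa}\;w^\dagger\big(2\omega+d\,iB+iB\,d\big)w .$$

Since $iB=\partial_\omega d$, differentiating (4.1) shows that the bracket equals $K\,\partial_\omega\Delta$. With the normalization in (4.2), the result is $L\,\partial_\omega\Delta\;\Gamma(\bar x,x)$.

This is the value obtained from the action $-\frac{TL}2\int\Gamma(x,Qx)$. The zero modes agree with that action too, since for them $\pi=T(1-B^2)\dot x=TG_{\sigma\sigma}K\dot x$. Using $L_0=sL$, we recognize it as the quadratic part of

$$S_{\rm string}=-TL_0\int dt\,d\sigma\sqrt{-\det G(\partial_\alpha X,\partial_\beta X)}\tag{4.6}$$

around the plane $\Pi$.

Thus (4.2) is a canonical transformation that commutes with translations. It maps the linearized membrane to the ordinary string (4.6), together with the massive modes $\phi_m$ and $Z$ of an ordinary membrane of width $L$. Being real and linear, it also identifies the quantum operator algebras of the two linear theories.

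To exhibit the commuting coordinates, put $\hat x=(1-B^2)^{1/2}x$ and

$$\hat Y=\hat x+\sum_m\phi_m\cos q_my,\qquad \hat\pi=T\Big(\partial_t\hat x-\frac{G_{t\sigma}}{G_{\sigma\sigma}}\hat x'+\sum_m\dot\phi_m\cos q_my\Big).\tag{4.7}$$

Then $\Omega=\int d\sigma dy\,\gamma_{ab}\,\delta\hat Y^a\wedge\delta\hat\pi^b$, and $(\hat Y,\hat\pi)$ range over the Cauchy data of an ordinary membrane with Neumann conditions. The $\hat Y$ commute everywhere, including at the edges. No auxiliary variables have been added.

We next include the interactions. In the gauge (3.7), the remaining Lagrangian $\mathcal L_{\rm int}$ is a power series in first derivatives, starting at cubic order. We treat solutions as formal power series in the amplitude with smooth coefficients. At each order one must solve an ordinary Dirichlet problem for $Z$, together with

$$\Box Y=J,\qquad(\partial_y-D)Y=j\quad\text{at }y=0,L,\tag{4.8}$$

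where the sources are built from lower orders.

If the sources vanish before some time, (4.8) has a unique smooth retarded solution. To see this, first remove $j$ by subtracting a function that vanishes at the edges and has $y$-derivative $j$ there. Then solve two ordinary retarded problems:

$$\Box W=(\partial_y-D)J,\quad W|_{y=0,L}=0;\qquad\quad KQY=(\partial_y+D)W-J .$$

In the second problem $y$ is only a parameter. By (3.12), $KQ[(\partial_y-D)Y-W]=0$, so $(\partial_y-D)Y=W$. This gives the boundary condition, and (3.12) then gives $\Box Y=J$. Any solution must satisfy these two problems, which proves uniqueness. Advanced solutions are constructed in the same way.

We can now use the standard deformation argument [18,19]. Multiply $\mathcal L_{\rm int}$ by a smooth function $\chi(t)$ that equals $0$ for $t\le-1$ and $1$ for $t\ge0$.

Order by order, advanced solutions of (4.8) give a unique solution of the $\chi$-theory that agrees with a given full solution for $t\ge0$. Retarded solutions then give a unique linear solution that agrees with it for $t\le-1$. Both steps are invertible in the same way.

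The symplectic form of the $\chi$-theory is conserved. It equals that of the full theory at late times and that of the linear theory at early times, so the map is canonical. Compose it with (4.7), and then with the inverse of the corresponding map for $C=0$.

We conclude that, to all orders in the amplitude and exactly in $C$, the phase space of the membrane is canonically equivalent to that of the ordinary membrane. The nonlinear map depends on $\chi$ and need not commute with time evolution. The next section shows that some such restriction is unavoidable.

## 5 Membrane in constant C-field, exact waves and the limit of the equivalence.

Let $h\ne0$. A $G$-null vector $\ell=\ell_++\ell_-$ satisfies $\ell^2=-h^2\ell_-^2$, so it is timelike for $g$ unless it lies in $E_+$. If $\Pi\subset E_+$, then $F=0$ and the fluctuations are ordinary. In every other case $\Pi$ contains a $G$-null vector with $\ell^2=-1$.

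Complete $\ell$ to an oriented orthonormal frame $(\ell,e)$ of $\Pi$. In this section $t,\sigma$ are the coordinates of that frame. Let

$$P=\{a\in V:\ \ell_+\cdot a=\ell_-\cdot a=0\}.$$

This is the sum of a Euclidean two-plane in $E_+$ and one in $E_-$. In particular, $C$ vanishes on any three vectors of $P$.

The map $I=\ell\times$ preserves each of the two planes. Its square is $h^2c^2\ell_+^2=-1$ on the first and $-h^2\ell_-^2=-1$ on the second.

Let $\nu$ be a unit vector in the span of $\ell_\pm$ that is orthogonal to $\ell$. Then $\ell\times\nu=0$. Write $e=(\nu\cdot e)\nu+p$ with $p\in P$. Since $f=\ell\times e=Ip$, we can choose the sign of $\nu$ so that $\nu\cdot e=s$. Setting $I\nu=e_6$ and $Ie_6=-\nu$ makes $I$ an orthogonal complex structure on the six spatial directions, with $n=Ie$.

Consider

$$X=t\ell+\sigma e+yn+\psi(\sigma,y),\qquad\psi\in P,\qquad\partial_y\psi=I\psi' ,\tag{5.1}$$

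with $\psi$ periodic in $\sigma$. Then $\partial_yX=IX'$. The spatial surface is holomorphic, hence minimal, and (5.1) solves the full membrane equation. It is immersed because $\nu\cdot X'=s$.

Its edges lie on the five-branes, since $X^6=sy$. The vector in (3.5) is now $IX'/|X'|$, whose component along $V$ is $\ell\times X'/|X'|$. So the nonlinear boundary condition holds exactly. These are waves on the probe membrane; for travelling waves of the five-brane fields, see [20].

The general smooth solution of (5.1) is, for each Fourier mode in $\sigma$,

$$\psi=e^{(y-L/2)I\partial_\sigma}\Big(\frac{Lk}{\sinh Lk}\Big)^{1/2}x(\sigma),\tag{5.2}$$

where $x$ is an arbitrary smooth periodic function with values in $P$. Modulo $\Pi$ this is the first term of (4.2), because (3.11) identifies $I$ with $F(\ell)$.

The same function $x$ gives an exact travelling wave $X=t\ell+\sigma e+x(\sigma)$ of the string (4.6). Indeed, its induced metric is independent of $t$, with $G_{tt}=0$ and constant $G_{t\sigma}=\pm s$.

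On both families the $\sigma$-component of the symplectic potential current vanishes. The potentials are

$$T\int d\sigma dy\;C(\delta\psi,\,e+\psi',\,f+\partial_y\psi)\qquad\text{and}\qquad\mp TL_0\int d\sigma\;G(e+x',\delta x).$$

The cubic term in the first is zero, since $C$ vanishes on $P$. Both symplectic forms are therefore independent of the amplitude. By section 4 they agree at zero amplitude, so they agree everywhere.

Hence (5.2) is an exact canonical equivalence between nonlinear membrane waves and the travelling waves of an ordinary string. It commutes with all translations along $V$.

Now take a cylindrical membrane with $C=0$ that is invariant under the timelike translation $\ell$. Its quotient by $\ell$ is a minimal annulus, which we parametrize conformally by a flat cylinder. The coordinates are then harmonic.

Those along the five-branes obey Neumann conditions, so each is a constant plus a winding term linear in $\sigma$. The transverse ones are constant on each edge, so they are linear in $y$. The membrane is therefore flat, and it is invariant under a two-dimensional group of translations.

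By contrast, a wave (5.1) with non-constant $x$ is invariant only under a one-dimensional group, whose identity component is generated by $\ell$. An injective map that commutes with translations preserves the invariance group of every solution.

It follows that for $h\neq0$ there is no such map from the solutions of (3.1) to those of the ordinary membrane. This holds even for nonlocal maps, and the obstruction occurs at arbitrarily small amplitude. A conversion of constraints preserves the physical solutions and the action of translations, so it cannot give such a map either.

Changing the constant metric on the ordinary side does not help, already for linear fluctuations. For an ordinary membrane, the massless dispersion lines are the asymptotes of the massive ones. In (4.3) the former are null for $G$ and the latter for $g$, and these differ unless $\Pi\subset E_+$.

## 6 Membrane in C-field, general case.

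We now allow any smooth eleven-dimensional background and any smooth timelike five-brane. Its gauge-invariant field strength $C$ may vary. We only require that at each point it has the form (3.2) or is a limit of such forms, so that (3.4) holds.

Take any smooth solution with a closed edge and $f^2<1$. We use the Peierls bracket [21],

$$\{O_1,O_2\}=\delta_1O_2-\delta_2O_1 ,$$

where $\delta_i$ is the retarded response to adding $O_i$ to the action. This definition presupposes that smooth retarded responses exist, and we assume so. For flat membranes they were constructed in section 4.

Equal-time brackets at an edge need a prescription. We smear along the edge in time, which corresponds to the boundary operator ordering used for the string in [1].

Choose a function $t$ on the five-brane whose level sets cut the edge in spacelike loops. Let $\rho_\epsilon(t)=\rho(t/\epsilon)/\epsilon$, where $\rho$ is smooth, supported in $[-1,1]$, and has unit integral. For a one-form $A$ on the five-brane, the smeared loop observable and its variation are

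$$O_A=\int_{\rm edge}\rho_\epsilon\,dt\wedge A,\qquad\delta O_A=\int dt\,d\sigma\,\rho_\epsilon\,\lambda(\delta X),\qquad\lambda=-(dt\wedge dA)(\,\cdot\,,\dot X,X').\tag{6.1}$$

The observable is reparametrization invariant, and $\lambda$ annihilates $\Pi$.

Let $y\ge0$ be the distance from the edge along the membrane, with $(t,\sigma,y)$ positively oriented. Choose $\sigma$ so that the edge metric is $-\alpha^2dt^2+|X'|^2d\sigma^2$.

The highest-derivative terms of the linearized equations depend only on the tangent planes at a point, so they are those of section 3. The normal fluctuation $U=(Y,Z)$ thus obeys a wave equation with lower-order terms. At $y=0$ it satisfies $Z=0$ and

$$(\partial_y-D+M)Y=-\frac{\rho_\epsilon\,\gamma^{-1}\lambda}{T\alpha|X'|}.\tag{6.2}$$

Here $M$ is a smooth matrix, and the derivatives in $D$ are taken along $e_\sigma$ and $e_t$. By causality, for $|t|\le\epsilon$ the response is confined to a thin collar of the edge.

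We need an estimate for solutions with a bulk source $J$ and homogeneous boundary conditions. The substitution $Y\to e^{-yM}Y$ removes $M$ and changes only lower-order terms in the bulk.

For this estimate, choose $\sigma$ instead so that $\xi=\partial_t$ is $G$-timelike on the edge. This is possible by (3.6). Let $\mathfrak g$ be the induced metric, and extend $F$ into the collar. The Lagrangian

$$-\tfrac12\sqrt{-\mathfrak g}\,\mathfrak g^{\alpha\beta}\partial_\alpha U\cdot\partial_\beta U+\gamma\big(F(\xi)Y'-F(X')\dot Y,\ \partial_yY\big)$$

gives our boundary condition exactly, and our bulk equation up to lower-order terms. Its energy flux through the edge vanishes. Its energy density is

$$\tfrac12\sqrt{-\mathfrak g}\,\big(-\mathfrak g^{tt}|\dot U|^2+\mathfrak g^{\sigma\sigma}|U'|^2+|\partial_yU|^2\big)-\gamma(F(\xi)Y',\partial_yY).\tag{6.3}$$

At the edge, $(-\mathfrak g)\,\mathfrak g^{\sigma\sigma}=-g(\xi,\xi)$. For $a\neq0$, (3.11) gives

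$$|F(\xi)a|^2=-g(\xi,\xi)|a|^2+G(\xi,\xi)\Gamma(a,a)<-g(\xi,\xi)|a|^2 .$$

So (6.3) is positive definite in a thin collar. The integrated energy $\mathcal E$, with $\|U\|^2_{L^2}$ added, therefore obeys $\dot{\mathcal E}\le{\rm const}\,(\mathcal E+\|J\|_{L^2}\mathcal E^{1/2})$. For zero initial data, Gronwall's inequality gives

$$\sup_t\|U\|_{H^1}\le{\rm const}\int\|J\|_{L^2}\,dt .\tag{6.4}$$

The constant is independent of $\epsilon$. In particular, the retarded response is unique.

Return to the coordinates of (6.2). Let $H(u)=\int_{-\infty}^u\rho$ and $\vartheta=t-y/\alpha$, and define

$$Y_0=H(\vartheta/\epsilon)\,\big(a+y(D-M)a\big),\qquad a(t,\sigma)=\frac{(1-B)^{-1}\gamma^{-1}\lambda}{T|X'|}.\tag{6.5}$$

The matrix $1-B$ is invertible because $B$ is antisymmetric. At $y=0$,

$$(\partial_y-D+M)Y_0=-\rho_\epsilon(1-B)a/\alpha ,$$

so (6.2) holds exactly.

In the bulk equation, the term of order $\epsilon^{-2}$ is multiplied by $\mathfrak g^{\alpha\beta}\partial_\alpha\vartheta\,\partial_\beta\vartheta=O(y)$. For $|t|\le\epsilon$, $Y_0$ is supported in $y=O(\epsilon)$. The error in the bulk equation is thus $O(\epsilon^{-1})$, on a region of width and duration $O(\epsilon)$.

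By (6.4), the true response differs from $(Y_0,0)$ by $O(\epsilon^{1/2})$ in $H^1$, and hence also in $L^2$ on the edge. Since $\int\rho H=\frac12$, we obtain $\delta_2O_1\to\frac12\oint d\sigma\,\lambda_1(a_2)$. Antisymmetrizing gives

$$\lim_{\epsilon\to0}\{O_1,O_2\}=-\frac1T\oint\frac{d\sigma}{|X'|}\;\lambda_1\big(B(1-B^2)^{-1}\gamma^{-1}\lambda_2\big).\tag{6.6}$$

Finally, we use both parts of (3.11). The second gives $(1-B^2)^{-1}\gamma^{-1}=\Gamma^{-1}/G(e_\sigma,e_\sigma)$. Since $(\Gamma^{-1}\lambda_2)^\perp=G^{-1}\lambda_2$, the first gives

$$\lambda_1(B\Gamma^{-1}\lambda_2)=C(e_\sigma,G^{-1}\lambda_2,g^{-1}\lambda_1)=-\Theta(\lambda_1,\lambda_2,Ge_\sigma).$$

The limit (6.6) is therefore the bracket defined by

$$\boxed{\ \{X^a(\sigma),X^b(\sigma')\}=\frac1T\,\frac{\Theta^{abc}\,G_{cd}X'^d}{G_{ef}X'^eX'^f}\;\delta(\sigma-\sigma')\ }\tag{6.7}$$

Both sides are to be contracted with covectors that annihilate $\Pi$, as in (6.1). The tensors $G$ and $\Theta$ are evaluated at $X(\sigma)$. An oppositely oriented edge has the opposite sign.

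Formula (6.7) is exact in $C$ and holds at every amplitude. It contains no derivatives of the background and does not depend on $\rho$. Its magnetic components are

$$\frac hT\,\frac{\epsilon^{abc}X'_{-c}}{X_+'^2+(1+h^2)X_-'^2}\,\delta(\sigma-\sigma').$$

For $X'_+=0$ this is the bracket proposed in [10]. For large $h$ and $X'_-\neq0$ it becomes the Dirac bracket of the magnetic Wess–Zumino term [4], which is the starting point of [5]. At first order in $C$, (6.7) has the form found in [6].

The observables (6.1) are gauge invariant, so every conversion of constraints leaves their brackets unchanged. Commuting coordinates such as (4.7) are necessarily different observables from the position of the edge.

## 7 Discussions and Conclusion.

The equivalence proposed in [5] extends beyond the decoupling limit in a precise sense. The phase space of the stretched membrane is that of the ordinary membrane, to all orders in the fluctuations and exactly in $C$. The dynamics differs, because four massless fields propagate in the open membrane metric while the massive ones propagate in $g$. For the open string this difference is confined to a zero mode. For the membrane it produces waves bound to the edge, which the ordinary membrane does not have.

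The same calculation derives the open membrane parameters from the membrane action. The conformal class of $G$ gives the light cone of the edge waves, and $\Theta$ gives the bracket of the boundary loop. That bracket is insensitive to the conformal factor of $G$, so it does not test the factor proposed in [13,14].

Our analysis concerns a bosonic probe and is classical beyond quadratic order. Outside the sector of section 5, the nonlinear canonical map is a formal power series, and we make no claim about its convergence. In general backgrounds we proved uniqueness of the retarded response but assumed its existence. The fermionic partners of the edge waves and the quantization of (6.7) remain open.
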